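\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\mathbb R{\rm P}}
\newcommand{\calC}{\mathcal C}
\newcommand{\calK}{\mathcal K}
\newcommand{\calH}{\mathcal H}
\newcommand{\calP}{\mathcal P}
\newcommand{\calE}{\mathcal E}
\newcommand{\pr}{{\rm pr}}
\newcommand{\ev}{{\rm ev}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title[A Classification of Co-$H$-maps]{A Classification of Co-$H$-maps to the Suspension of the Projective Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all co-$H$-maps from a suspension to $\Sigma\RP^2$ and classify the co-$H$-spaces $\Sigma\RP^2\cup e^{n+1}$ for $n\geq4$. In infinitely many dimensions there are examples which do not come from Wu's retract $S^3\{2\}$.
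\end{abstract}

\maketitle

\section{Introduction}
Berstein and Hilton~\cite{BH} found two-cell co-$H$-spaces at odd primes which are not suspensions. At the prime $2$ more cells are needed, and Harper asked whether a complex $\Sigma\RP^2\cup_fe^{n+1}$ will do. For $n\geq4$ and $f$ essential, such a complex is never a suspension, and it is a co-$H$-space exactly when $f$ is a co-$H$-map~\cite[Corollary 2.3, Lemma 2.6]{Wu}. Wu~\cite{Wu} answered Harper's question by constructing a co-$H$-map $f$ from each element of order $2$ in $\pi_{n-1}(S^3)$, and he raised the problem of finding all co-$H$-maps. In this article we describe all of them, with an arbitrary suspension as the source. For background on co-$H$-maps see~\cite{Arkowitz,Ganea,Harper}.

We first recall what is known. Put $P^n(2)=\Sigma^{n-2}\RP^2$ and $\RP^4_2=\RP^4/\RP^1$. Let $F_H$ be the homotopy fibre of the Hopf map
$$
\Omega P^3(2)\longrightarrow\Omega\Sigma(\Omega P^3(2)\wedge\Omega P^3(2)).
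$$
A map $\Sigma Y\to P^3(2)$ is a co-$H$-map if and only if its adjoint lifts to $F_H$. The main theorem of~\cite{Wu} says that $S^3\{2\}$, the fibre of the degree $2$ map of $S^3$, is a retract of the universal cover of $F_H$. What this leaves undetermined is governed by the $2$-local fibre sequence~\cite{Wu1}
\begin{equation}\label{eq:W}
SO(3)\longrightarrow W=\Sigma\RP^4_2\vee P^6(2)\longrightarrow P^3(2)\longrightarrow BSO(3).
\end{equation}
One has to know which elements of $\pi_*(W)$ give co-$H$-maps. Wu showed that they come from the fibre of the pinch map $\Sigma\RP^4_2\to P^5(2)$. He left open the determination of this subgroup, and also whether it is non-zero beyond low dimensions. We know of no later work on these questions.

Let $\omega\colon S^3\to S^2\subset P^3(2)$ be given by the Hopf map $\eta_2$, and let
$$
c\colon S^3\longrightarrow\Sigma\RP^2\wedge\RP^2
$$
be the inclusion of the bottom cell. Let $\tau\colon T\to\RP^3$ be the homotopy fibre of the pinch map $\RP^3\to S^3$. The universal cover of $T$ is $S^3\{2\}$. Our main result is the following.

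\begin{thm}\label{thm:main}
There is a co-$H$-map $s\colon\Sigma T\to P^3(2)$, whose composite with the inclusion into $\Sigma\RP^3$ is $\Sigma\tau$, with the following property. For any pointed $CW$-complex $Y$, a map $f\colon\Sigma Y\to P^3(2)$ is a co-$H$-map if and only if
$$
f=s\circ\Sigma t+\omega\circ\beta\quad\text{in }[\Sigma Y,P^3(2)]
$$
for some $t\colon Y\to T$ and some $\beta\colon\Sigma Y\to S^3$ such that $c\circ\beta$ is null homotopic.
\end{thm}

Let $F_c$ be the homotopy fibre of $c$. Let $T\times\Omega F_c\to\Omega P^3(2)$ be the product of the adjoint of $s$ with the loops on $F_c\to S^3\xrightarrow{\omega}P^3(2)$.

\begin{cor}\label{cor:FH}
With this notation,
\begin{enumerate}
\item[1)] $T$ is a retract of $F_H$, and
\item[2)] each of the maps $F_H\to\Omega P^3(2)$ and $T\times\Omega F_c\to\Omega P^3(2)$ factors through the other up to homotopy.
\end{enumerate}
\end{cor}

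Wu's retraction follows from assertion~(1) on passing to universal covers. Assertion~(2) accounts for everything else.

Now let the source be a sphere $S^n$ with $n\geq4$. Let $\calC_n\subseteq\pi_n(P^3(2))$ be the subgroup of co-$H$-maps, and let $\calK_n$ be the kernel of $\calC_n\to\pi_n(BSO(3))$. This is the subgroup in Wu's problem. The inclusions of the bottom cells define
\begin{align*}
K_n&=\Ker\big(\pi_n(S^3)\to\pi_n(\Sigma\RP^2\wedge\RP^2)\big),\\
N_n&=\Ker\big(\pi_n(S^3)\to\pi_n(\Sigma\RP^4_2)\big).
\end{align*}
Let $\Delta\colon\pi_{n+1}(S^7)\to\pi_n(S^3)$ be the boundary map of $S^3\to Sp(2)\to S^7$.

\begin{thm}\label{thm:spheres}
Let $n\geq4$. Then
\begin{enumerate}
\item[1)] $\calC_n\cong\{\alpha\in\pi_{n-1}(S^3)\mid2\alpha=0\}\oplus\calK_n$;
\item[2)] $\calK_n=\omega_*(K_n)\cong K_n/N_n$, and $2\pi_n(S^3)\subseteq N_n$;
\item[3)] $\calK_n\subseteq\omega_*\Delta(\pi_{n+1}(S^7))$.
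\end{enumerate}
\end{thm}

\begin{cor}\label{cor:spaces}
For $n\geq4$, the assignment $f\mapsto P^3(2)\cup_fe^{n+1}$ induces a bijection from
$$
\{\alpha\in\pi_{n-1}(S^3)\mid2\alpha=0\}\oplus K_n/N_n
$$
to the set of homotopy types of co-$H$-spaces with this cell structure. Only the zero element gives a suspension.
\end{cor}

One might hope that the second summand vanishes, so that $S^3\{2\}$ gives every example. This fails infinitely often.

\begin{thm}\label{thm:nonzero}
If $n\geq7$ and $n\equiv0$, $6$ or $7\pmod8$, then $\calK_n\neq0$.
\end{thm}

The first new co-$H$-space is $P^3(2)\cup_fe^8$ with $f=\omega\circ\nu'\circ\eta_6$. We compute $\calC_n$ for $n\leq13$. For general $n$ we do not have a formula for $K_n/N_n$ in terms of homotopy groups of spheres alone; Theorem~\ref{thm:spheres}(3) and Section~\ref{sec:further} bound it from both sides in such terms.

The main step in the proof of Theorem~\ref{thm:main} is a statement which does not mention comultiplications.

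\begin{thm}\label{thm:factor}
A map from a $CW$-complex to $P^3(2)$ which becomes null homotopic in $\Sigma\RP^3$ factors through $\omega\colon S^3\to P^3(2)$ up to homotopy.
\end{thm}

To prove it, we regard $P^3(2)$ as the $3$-skeleton of $SU(3)/SO(3)$. The group $SU(2)$ acts on this manifold, and we show that twice the action can be deformed into the skeleton while keeping one orbit under control. This gives a fibration over $S^4$ with fibre $P^3(2)$ whose connecting map factors through $S^3$.

Spaces are not localized unless we say so, but homotopy groups of spheres are taken $2$-locally whenever we use Toda's notation~\cite{Toda}. Nothing is lost, since $\pi_*(P^3(2))$ consists of finite $2$-groups. We write $A^{(m)}$ for the $m$-fold smash power and $\hat f$ for the adjoint of $f$. The group $[\Sigma Y,B]$ is written additively, although it need not be abelian.

Section~\ref{sec:prelim} contains preliminary lemmas. Theorems~\ref{thm:factor} and~\ref{thm:main} are proved in Section~\ref{sec:main}. We study $K_n$ and $N_n$ in Section~\ref{sec:further} and prove Theorems~\ref{thm:spheres} and~\ref{thm:nonzero} in Section~\ref{sec:proofs}. The low dimensional cases are worked out in Section~\ref{sec:examples}.

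\section{Preliminary Lemmas}\label{sec:prelim}
\subsection{The Moore Space}
Throughout, $X=\RP^2$, $Z=\Sigma X$ and $G=\RP^3=SO(3)$. Let $q\colon S^2\to X$ be the double covering, so that $G=X\cup_qe^3$. Let $j\colon Z\to\Sigma G$ be the inclusion and let $e\colon\Sigma G\to BG$ be adjoint to $G\simeq\Omega BG$. The letters $i$ and $p$ denote inclusions of bottom cells and pinch maps to top cells. We write $i_X\colon S^1\to X$ and $c_0=i_X\wedge i_X$, so that $c=\Sigma c_0$.

We use the following standard facts (see~\cite{Wu,Wu2}).
\begin{enumerate}
\item[(a)] $\pi_3(Z)=\Z/4$ is generated by $\omega$, and $\Sigma q=2\omega$.
\item[(b)] $\pi_4(Z)=\Z/4$ has a generator $\delta$ with $2\delta=\omega\circ\eta_3$.
\item[(c)] For $m\geq3$, twice the identity of $P^m(2)$ is $i\circ\eta\circ p$. The group $[Z,Z]=\Z/4$ is generated by the identity.
\end{enumerate}

\begin{lem}\label{lem:moore}
The following maps are null homotopic:
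\begin{enumerate}
\item[1)] $c\circ\eta_3\circ\eta_4$;
\item[2)] $\eta_4$ followed by the inclusion of the bottom cell of $\Sigma X^{(3)}$;
\item[3)] $\Sigma q\wedge1_X$.
\end{enumerate}
In particular, $j\wedge1_X\colon Z\wedge X\to\Sigma G\wedge X$ has a left homotopy inverse.
\end{lem}
\begin{proof}
The space $\Sigma X\wedge X$ is the cofibre of twice the identity of $P^4(2)$. By~(c), its top cell is attached to $P^4(2)\vee S^4$ by $(i\eta_3,\pm2)$. Hence $c\eta_3=2\zeta$ for some $\zeta$. This gives~(1), and also~(2) because $(2\zeta)\wedge i_X=\zeta\wedge(2i_X)=0$. Assertion~(3) is due to Wu~\cite[proof of Lemma 3.3]{Wu}: by~(a) and~(c),
$$
\Sigma q\wedge1_X=(\omega\wedge1_X)\circ i\eta_4p=c\eta_3\eta_4p=0.
$$
Finally, $\Sigma G\wedge X$ is the cofibre of $\Sigma q\wedge1_X$.
\end{proof}

\subsection{The Hopf Invariant}
For connected spaces $A$ and $B$ there is a natural fibre sequence
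$$
\Sigma\Omega A\wedge\Omega B\xrightarrow{\ \Phi\ }A\vee B\longrightarrow A\times B.
$$
It splits after looping, and $\Phi$ is adjoint to the Samelson product of the looped inclusions $i_1$ and $i_2$. Let $\mu'$ be the standard comultiplication of a suspension. The Hopf invariant $\calH(f)$ of $f\colon\Sigma Y\to\Sigma A$ is defined by
\begin{equation}\label{eq:hopf}
\mu'f=\Phi\circ\calH(f)+i_1f+i_2f.
\end{equation}
It vanishes exactly when $f$ is a co-$H$-map. If $g\colon\Sigma A\to\Sigma A'$ is a suspension, then $\calH(gf)=\Sigma(\Omega g\wedge\Omega g)\circ\calH(f)$. We shall use James' splitting in the form
\begin{equation}\label{eq:james}
\Sigma(\Omega\Sigma A\wedge\Omega\Sigma B)\simeq\bigvee_{a,b\geq1}\Sigma A^{(a)}\wedge B^{(b)},
\end{equation}
which is natural in the connected complexes $A$ and $B$.

The next lemma is a consequence of Ganea's pull-back square~\cite{Ganea}.

\begin{lem}\label{lem:group}
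Let $f\colon\Sigma Y\to\Sigma G$ be a co-$H$-map, and let $\gamma\colon Y\to G$ be adjoint to $ef$. Then $f=\Sigma\gamma$.
\end{lem}
\begin{proof}
The map $(e\vee e)\mu'\colon\Sigma G\to BG\vee BG$ is the homotopy pull-back of the diagonal of $BG$ along $BG\vee BG\to BG\times BG$. Its fibre is $G$. The connecting map $\Omega(BG\vee BG)\to G\times G\to G$ has a section, so $(e\vee e)\mu'$ is injective on $[\Sigma Y,-]$. It sends both $f$ and $\Sigma\gamma$ to $i_1ef+i_2ef$.
\end{proof}

\begin{lem}\label{lem:central}
Let $f,d\colon\Sigma Y\to Z$, where $f$ is a co-$H$-map and $jd=0$. Then $f+d$ is a co-$H$-map if and only if $d$ is.
\end{lem}
\begin{proof}
By~\eqref{eq:james}, the map $\Sigma\Omega j\wedge1\colon\Sigma\Omega Z\wedge\Omega Z\to\Sigma\Omega\Sigma G\wedge\Omega Z$ is the wedge of the inclusions
$$
\Sigma X^{(a)}\wedge X^{(b)}\longrightarrow\Sigma G^{(a)}\wedge X^{(b)},\qquad a,b\geq1.
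$$
Each has a left inverse, by Lemma~\ref{lem:moore} applied $a$ times. Since $jd=0$, it follows that $\Sigma\hat d\wedge1_{\Omega Z}$ is null homotopic. The commutator of $i_1d$ and $i_2f$ factors through this map, so it is trivial. Therefore
$$
i_1(f+d)+i_2(f+d)=i_1f+i_2f+i_1d+i_2d=\mu'f+i_1d+i_2d.
$$
Compare this with $\mu'(f+d)=\mu'f+\mu'd$.
\end{proof}

\subsection{Multiples of Two}
We need a small refinement of James' argument~\cite{James} for the exponent of $S^3$.

\begin{lem}\label{lem:two}
Let $n\geq4$ and let $\beta\in\pi_n(S^3)$ be $2$-primary. Then $2\beta=\eta_3\circ E\gamma$ for some $\gamma\in\pi_{n-1}(S^3)$ with $2\gamma=0$. Consequently $4\beta=0$ and $\omega\circ2\beta=0$.
\end{lem}
\begin{proof}
We work $2$-locally. The James--Hopf map $H\colon J(S^2)\to J(S^4)$ is constant on $S^2$, and $S^2$ is its homotopy fibre. Let $r$ be a reflection of $S^2$. We have $H\circ J(r)=J(r\wedge r)\circ H$, and $r\wedge r$ is homotopic to the identity. So there is a homotopy $H\simeq H\circ J(r)$ which is constant on $S^2$.

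Let $P$ be the homotopy pull-back of $H$ along itself. The first projection $P\to J(S^2)$ has fibre $S^2$. It has the diagonal section $g_0$, and a section $g_1$ given by $(1,J(r))$ and the above homotopy. On $S^2$ these sections are the maps $(1,1)$ and $(1,r)$ to $S^2\times S^2\subset P$. Their difference is a homomorphism
$$
g=g_{0*}-g_{1*}\colon\pi_n(S^3)=\pi_{n-1}(J(S^2))\longrightarrow\pi_{n-1}(S^2)
$$
with $Eg=1-(\Sigma r)_*$ and $gE=1-r_*$.

Since $S^3$ is a group, $(\Sigma r)_*=-1$. Since $r\eta_2=\eta_2$ and $\eta_{2*}\colon\pi_{n-1}(S^3)\to\pi_{n-1}(S^2)$ is an isomorphism, $r_*=1$. Hence $Eg(\beta)=2\beta$ and $2g(\beta)=gEg(\beta)=0$. Define $\gamma$ by $g(\beta)=\eta_2\circ\gamma$. Then $4\beta=0$, and~(b) gives $\omega\circ2\beta=(2\delta)\circ E\gamma=\delta\circ E(2\gamma)=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\subsection{A Fibration over $S^4$}
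The manifold $M=SU(3)/SO(3)$ is simply connected, and its only non-zero reduced homology groups are $H_2=\Z/2$ and $H_5=\Z$. Thus $M\simeq Z\cup e^5$. Since $\pi_2(SO(3))=0$, the orbit map $SU(2)\to M$ of the base-point generates $\pi_3(M)=\pi_3(Z)$. We identify $S^3$ with $SU(2)$ so that this orbit map represents $\omega$.

Let $Z_\omega\simeq Z$ be the reduced mapping cylinder of $\omega$. It contains $S^3$, and the inclusion of $Z$ in $M$ extends to a map $\kappa\colon Z_\omega\to M$ whose restriction to $S^3$ is the orbit map.

\begin{lem}\label{lem:fibre}
Let $F$ be the homotopy fibre of $\kappa$. Then $F$ is $3$-connected, $\pi_4(F)=\Z$, and $\pi_5(F)$ and $\pi_6(F)$ are annihilated by $2$.
\end{lem}
\begin{proof}
The pair $(M,Z)$ is $4$-connected, so $F$ is $3$-connected. The space $F$ is the part of the path fibration of $M$ which lies over $Z$. Collapsing it gives $\Sigma F\simeq S^5\wedge(\Omega M)_+$. By Freudenthal's theorem,
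$$
\pi_{4+k}(F)\cong\pi^s_k\oplus\pi^s_k(\Omega M)\qquad(k\leq2),
$$
where the last group is reduced. The map $\Omega Z\to\Omega M$ is $3$-connected, so we may replace $\Omega M$ by $\Omega Z$ here. James' splitting gives $\pi_1^s(\Omega Z)=\Z/2$ and $\pi_2^s(\Omega Z)=\pi_2^s(X)\oplus\pi_2^s(X\wedge X)=\Z/2\oplus\Z/2$.
\end{proof}

\begin{lem}\label{lem:action}
There are a pointed map $\phi\colon S^3\to S^3$ of degree $2$ and a map $a\colon S^3\times Z_\omega\to Z_\omega$ such that
$$
a(1,z)=z\quad(z\in Z_\omega),\qquad a(x,y)=\phi(x)y\quad(x,y\in S^3).
$$
\end{lem}
\begin{proof}
Replace $\kappa$ by a fibration $\bar Z\to M$, where $\bar Z$ contains $Z_\omega$ as a deformation retract. For a space $R$ with a given map $r\colon S^3\to R$, put
$$
\calP(R)=\{(x,u)\mid x\in S^3,\ u\colon Z_\omega\to R,\ u(y)=r(xy)\text{ for all }y\in S^3\}.
$$
The maps $u$ need not preserve base-points. Since $(Z_\omega,S^3)$ is a $CW$-pair, $\calP(\bar Z)\to\calP(M)$ is a fibration. Its fibre $\Gamma$ over $(1,\kappa)$ is the space of lifts of $\kappa$ to $\bar Z$ which agree with the inclusion on $S^3$. We take the inclusion of $Z_\omega$ as the base-point of $\Gamma$. The action of $SU(2)$ on $M$ defines a class
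$$
\theta\in\pi_3(\calP(M)),\qquad\theta(x)=(x,\,x\cdot\kappa).
$$

We claim that $2\pi_2(\Gamma)=0$. The space $Z_\omega$ is obtained from $S^3\vee S^2$ by attaching a $3$-cell, with degree $2$ on $S^2$, and a $4$-cell. Restricting lifts to $S^3\vee S^2$ gives a fibre sequence
$$
\Omega^3F\times\Omega^4F\longrightarrow\Gamma\longrightarrow\Omega^2F
$$
and hence an exact sequence
$$
\pi_5(F)\oplus\pi_6(F)\longrightarrow\pi_2(\Gamma)\longrightarrow\pi_4(F)\longrightarrow\pi_4(F)\oplus\pi_5(F).
$$
The first component of the last map is the obstruction to extending a family of lifts over the $3$-cell. This is the cellular coboundary, namely multiplication by $\pm2$, and it is injective on $\pi_4(F)=\Z$. The claim now follows from Lemma~\ref{lem:fibre}.

Therefore $2\theta$ lifts to a class in $\pi_3(\calP(\bar Z))$. Represent this class by $x\mapsto(\phi(x),u_x)$. Then $\phi$ has degree $2$, and we take $a(x,z)$ to be the image of $u_x(z)$ under the retraction $\bar Z\to Z_\omega$.
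\end{proof}

Let $V\to S^4$ be the principal $S^3$-bundle with clutching function $\phi$, and let $\partial_V\colon\Omega S^4\to S^3$ be its connecting map. The following is a more precise form of Theorem~\ref{thm:factor}.

\begin{thm}\label{thm:precise}
If $A$ is a $CW$-complex and $d\colon A\to Z$ satisfies $jd\simeq\ast$, then $d$ factors up to homotopy through
$$
\Omega S^4\xrightarrow{\ \partial_V\ }S^3\xrightarrow{\ \omega\ }Z.
$$
\end{thm}
\begin{proof}
Let $\calE$ be the double mapping cylinder of
$$
Z_\omega\xleftarrow{\ \pr_2\ }S^3\times Z_\omega\xrightarrow{\ a\ }Z_\omega.
$$
Every $a(x,-)$ is homotopic to the identity, so the projection $\calE\to S^4$ is a quasifibration with fibre $Z_\omega$~\cite{DL}. We take the fibre at the right-hand end. By Lemma~\ref{lem:action}, $\calE$ contains the double mapping cylinder formed in the same way from $S^3\subset Z_\omega$, and this is $V$. Hence the connecting map $\Omega S^4\to Z_\omega$ of $\calE$ is $\omega\circ\partial_V$.

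The restriction of $a$ to $S^3\times\ast$ represents $2\omega=\Sigma q$. It becomes null homotopic in $\calE$, as one sees by sliding it to the left-hand end. So the inclusion of the fibre extends over the mapping cone $\Sigma G$ of $\Sigma q$. It follows that $d$ is null homotopic in $\calE$, and thus it factors through the connecting map.
\end{proof}

\noindent{\bf Note.} A map $S^3\times Z\to Z$ of type $(\Sigma q,1_Z)$ exists already by Lemma~\ref{lem:moore}(3), and Gray~\cite{Gray} used maps of this kind to retract the fibre of a pinch map. The additional point in Lemma~\ref{lem:action} is the compatibility with $\omega$.

\subsection{The Hopf Invariant of $\omega\circ\beta$}
Put $B=Z\vee Z$ and $w=[i_1i,i_2i]\in\pi_3(B)$. The group $\pi_3(B)$ is generated by $i_1\omega$, $i_2\omega$ and $w$, and
\begin{equation}\label{eq:omega}
\mu'\omega=i_1\omega+i_2\omega+w.
\end{equation}
The adjoint of $w$ is a Samelson product which factors through $c_0$, so $w$ factors through $c$.

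\begin{lem}\label{lem:smash}
Let $m\geq2$ and $z_1,\dots,z_m\in\pi_2(\Omega B)$. Then
$$
\Sigma z_1\wedge\dots\wedge z_m\colon S^{2m+1}\longrightarrow\Sigma(\Omega B)^{(m)}
$$
factors through $\Sigma c_0^{(m)}\colon S^{2m+1}\to\Sigma X^{(2m)}$.
\end{lem}
\begin{proof}
The classes which factor in this way form a subgroup, and the smash product is additive in each variable. So we may assume that each $z_l$ factors through $\hat\omega\colon S^2\to\Omega Z$ or through $c_0$. It is then enough to treat $\Sigma\hat\omega^{(a)}\wedge c_0^{(m-a)}$. By induction on $a$, it suffices to show that $\Sigma\hat\omega\wedge c_0$ and $\Sigma\hat\omega\wedge\hat\omega$ factor through $\Sigma c_0\wedge c_0$.

Let $u_1\colon\Sigma X\to\Sigma\Omega Z$ and $u_2\colon\Sigma X\wedge X\to\Sigma\Omega Z$ be the first two summands of James' splitting. The group $\pi_3(\Sigma\Omega Z)$ is generated by $u_1\omega$ and $u_2c$. Hence, for any map $z$ defined on a sphere, $\Sigma\hat\omega\wedge z$ is an integral combination of
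\begin{equation}\label{eq:comb}
(u_1\wedge1)\circ(\omega\wedge z)\quad\text{and}\quad(u_2\wedge1)\circ(c\wedge z).
\end{equation}

Take $z=c_0$. Then $\omega\wedge c_0=0$ by Lemma~\ref{lem:moore}(2), and $c\wedge c_0=\Sigma c_0\wedge c_0$. This settles the first map.

Take $z=\hat\omega$. The map $c\wedge\hat\omega$ is the one just treated, with its factors switched. We have $\omega\wedge\hat\omega=(i\wedge\hat\omega)\circ\eta_4$, and $i\wedge\hat\omega$ is $\Sigma\hat\omega\wedge i_X$ up to sign and a switch of factors. By~\eqref{eq:comb}, the latter is a combination of classes which factor through $\omega\wedge i_X=c\eta_3$ or through $c\wedge i_X$. Both vanish on composition with $\eta_4$, by Lemma~\ref{lem:moore}(1) and~(2). So $\omega\wedge\hat\omega=0$, which settles the second map.
\end{proof}

\begin{prop}\label{prop:criterion}
For $\beta\colon\Sigma Y\to S^3$, the composite $\omega\beta$ is a co-$H$-map if and only if $c\beta=0$. In that case $j\omega\beta=0$.
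\end{prop}
\begin{proof}
Suppose that $c\beta=0$. Let $x,y\colon S^3\to B$ be any maps and let $\nabla\colon B\vee B\to B$ be the folding map. By~\eqref{eq:hopf} and the naturality of $\Phi$,
\begin{equation}\label{eq:distr}
(x+y)\circ\beta=\nabla\Phi\circ\Sigma(\Omega x\wedge\Omega y)\circ\calH(\beta)+x\beta+y\beta.
\end{equation}
Write $x=\ev\circ\Sigma\hat x$ and $y=\ev\circ\Sigma\hat y$, where $\ev\colon\Sigma\Omega B\to B$ is the evaluation. By~\eqref{eq:james}, $\Sigma(\Omega x\wedge\Omega y)$ factors through the wedge of the maps $\Sigma\hat x^{(a)}\wedge\hat y^{(b)}$ with $a,b\geq1$. By Lemma~\ref{lem:smash}, it therefore factors through the wedge of the maps $\Sigma c_0^{(a+b)}$, which is $\Sigma(\Omega c\wedge\Omega c)$. But
$$
\Sigma(\Omega c\wedge\Omega c)\circ\calH(\beta)=\calH(c\beta)=0.
$$
So the first term on the right of~\eqref{eq:distr} vanishes. Applying this twice to~\eqref{eq:omega}, we get $\mu'\omega\beta=i_1\omega\beta+i_2\omega\beta+w\beta$. Here $w\beta=0$ because $w$ factors through $c$. Thus $\omega\beta$ is a co-$H$-map.

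For the converse, let $R=(Z\times G)/(\ast\times G)$. This is the homotopy fibre of the projection $Z\vee BG\to BG$. The projection has a section, so $R\to Z\vee BG$ is injective on $[\Sigma Y,-]$. The map $i_1$ lifts to the inclusion $Z\subset R$. Let $h\colon R\to R/Z=Z\wedge G$ be the quotient map, and put $\psi=(1\vee ej)\mu'\colon Z\to Z\vee BG$. Since $\pi_3(BG)=0$, we have $ej\omega=0$ and
$$
\psi\omega=i_1\omega+[i_1i,\,i_2eji],
$$
and this class lifts to some $\rho\in\pi_3(R)$. The Whitehead product generates the summand $\pi_2(Z)\otimes\pi_2(BG)=\Z/2$ of $\pi_3(Z\vee BG)$, so $\rho$ does not come from $\pi_3(Z)$. As $\pi_3(R,Z)\cong\pi_3(Z\wedge G)=\Z/2$, the class $h\rho$ is the inclusion of the bottom cell of $Z\wedge G$.

If $\omega\beta$ is a co-$H$-map, then $\psi\omega\beta=i_1\omega\beta+i_2ej\omega\beta=i_1\omega\beta$. Hence $\rho\beta$ factors through $Z$, and $h\rho\beta=0$. This says that $c\beta$ is null homotopic in $Z\wedge G$. By Lemma~\ref{lem:moore}, $Z\wedge X\to Z\wedge G$ has a left inverse, so $c\beta=0$.

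The last assertion follows from Lemma~\ref{lem:group}, because $j\omega\beta$ is a co-$H$-map and $ej\omega\beta=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We replace $X$ by the mapping cylinder of $q$, so that $S^2\subset X$. By Gray~\cite{Gray}, $T$ is homotopy equivalent to the subspace of $J(X)$ consisting of the words whose letters after the first lie in $S^2$. In this model, $\tau\colon T\to X/S^2\simeq G$ records the first letter, and the fibre of $\tau$ is $J(S^2)$. Let
$$
m\colon X\times J(S^2)\longrightarrow T
$$
be the multiplication. Gray's splitting $\Sigma T\simeq\bigvee_{k\geq0}\Sigma X\wedge S^{2k}$ is obtained from the maps $X\times(S^2)^k\to T$, so $\Sigma m$ has a right homotopy inverse. Define $s\colon\Sigma T\to Z$ to be the adjoint of $T\subset J(X)\simeq\Omega Z$.

The following lemma extends Wu's construction from $S^3\{2\}$ to $T$. The use of $m$ is his idea~\cite[Section 3]{Wu}.

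\begin{lem}\label{lem:s}
The map $s$ is a co-$H$-map, and $js=\Sigma\tau$.
\end{lem}
\begin{proof}
We have $s\circ\Sigma m=\Sigma\pr_1+d$, where $d$ is the composite
$$
\Sigma(X\times J(S^2))\xrightarrow{\Sigma\pr_2}\Sigma J(S^2)\xrightarrow{\ \ev\ }S^3\xrightarrow{\ 2\ }S^3\xrightarrow{\ \omega\ }Z.
$$
Since $c$ has order $2$, Proposition~\ref{prop:criterion} shows that $d$ is a co-$H$-map with $jd=0$. By Lemma~\ref{lem:central}, $s\circ\Sigma m$ is a co-$H$-map. Thus
$$
\mu's\circ\Sigma m=(i_1s+i_2s)\circ\Sigma m,\qquad js\circ\Sigma m=j\circ\Sigma\pr_1=\Sigma\tau\circ\Sigma m.
$$
Now cancel $\Sigma m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c\beta=0$, then $s\circ\Sigma t+\omega\beta$ is a co-$H$-map by Lemma~\ref{lem:s}, Proposition~\ref{prop:criterion} and Lemma~\ref{lem:central}.

Conversely, let $f\colon\Sigma Y\to Z$ be a co-$H$-map. By Lemma~\ref{lem:group}, $jf=\Sigma\gamma$ for some $\gamma\colon Y\to G$. Let $p\colon G\to S^3$ be the pinch map. Then $\Sigma(p\gamma)=\Sigma p\circ jf=0$. Since $S^3$ is a retract of $\Omega S^4$, we get $p\gamma\simeq\ast$. Hence $\gamma\simeq\tau t$ for some $t\colon Y\to T$.

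Write $f=s\circ\Sigma t+d$. Then $jd=0$ by Lemma~\ref{lem:s}, and so $d$ is a co-$H$-map by Lemma~\ref{lem:central}. By Theorem~\ref{thm:precise}, $d=\omega\beta$ for some $\beta$. By Proposition~\ref{prop:criterion}, $c\beta=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:FH}]
By Theorem~\ref{thm:main}, a map $Y\to\Omega Z$ lifts to $F_H$ if and only if it lifts to $T\times\Omega F_c$. This gives~(2).

For~(1), lift $\hat s$ to $\bar s\colon T\to F_H$. Theorem~\ref{thm:main} with $Y=F_H$ provides a map $t\colon F_H\to T$ such that $\tau t$ is the composite $F_H\to\Omega Z\to G$. Then $g=t\bar s$ satisfies $\tau g\simeq\tau$. So $g$ is an isomorphism on $\pi_1$, and it lifts to a self-map $\tilde g$ of $S^3\{2\}$ over $S^3$.

By the Wang sequence, the reduced integral homology of $S^3\{2\}$ is $\Z/2$ in each positive even degree and zero otherwise. In mod~$2$ cohomology, the Bockstein $H^{2k}\to H^{2k+1}$ is an isomorphism for $k\geq1$. Multiplication by the class coming from $S^3$ is an isomorphism $H^{2k}\to H^{2k+3}$ for $k\geq0$. Both operations commute with $\tilde g^*$, so $\tilde g^*$ is an isomorphism by induction on $k$. Hence $g$ is a homotopy equivalence.
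\end{proof}

\section{Further Properties of the Groups $K_n$ and $N_n$}\label{sec:further}
In this section $n\geq4$ and all homotopy groups are $2$-local.

\begin{lem}\label{lem:N}
The map $\pi_n(W)\to\pi_n(Z)$ is injective, and $N_n$ is the kernel of $\omega_*\colon\pi_n(S^3)\to\pi_n(Z)$.
\end{lem}
\begin{proof}
In~\eqref{eq:W}, the composite $S^3\to SO(3)\to W$ has degree $4$ on the bottom cell~\cite{Wu1}. By Lemma~\ref{lem:two} it is zero on $\pi_n$, which proves the first assertion. Since $\pi_3(W)\to\pi_3(Z)$ is onto, the bottom cell of $W$ maps to $\pm\omega$. The second assertion follows because $\Sigma\RP^4_2$ is a retract of $W$.
\end{proof}

\begin{prop}\label{prop:upper}
The kernel of $j_*\colon\pi_n(Z)\to\pi_n(\Sigma G)$ is contained in $\omega_*\Delta(\pi_{n+1}(S^7))$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:precise}, this kernel lies in $\omega_*\partial_{V*}(\pi_{n+1}(S^4))$. Let $\nu\colon S^7\to S^4$ be the Hopf fibration, so that
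$$
\pi_{n+1}(S^4)=E\pi_n(S^3)\oplus\nu_*\pi_{n+1}(S^7).
$$
We have $\partial_{V*}(E\beta)=\pm2\beta$, and $\omega_*$ kills this by Lemma~\ref{lem:two}.

On the second summand, $\partial_{V*}$ is the boundary map of the bundle $\nu^*V$. Let $\iota\in\pi_4(BS^3)$ classify the Hopf fibration. Then $\iota\circ\nu=0$, and $[\iota,\iota]$ generates $\pi_7(BS^3)=\Z/4$ by~\cite[(5.8)]{Toda}. The bundle $V$ is classified by $k\iota$ with $k=\pm2$. So $\nu^*V$ is classified by
$$
(k\iota)\circ\nu=\pm\tbinom k2[\iota,\iota],
$$
which is a generator. The bundle $Sp(2)\to S^7$ is also classified by a generator, because $\pi_6(Sp(2))=0$. The two classifying maps thus differ by a $2$-local self-equivalence of $S^7$, and the two boundary maps have the same image.
\end{proof}

\begin{lem}\label{lem:lower}
If $x\in\pi_{n-1}(S^5)$ and $2x=0$, then $\nu'\circ Ex\in K_n$.
\end{lem}
\begin{proof}
In $\pi_6(P^4(2))$ one has $i\nu'=2\lambda$ for some $\lambda$; see~\cite[proof of Lemma 4.2]{Wu} or~\cite[Section 3.1]{ZP}. Hence $i\nu'\circ Ex=\lambda\circ E(2x)=0$. The map $c$ factors through $i\colon S^3\to P^4(2)$.
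\end{proof}

To see that such elements can lie outside $N_n$, we use the James--Hopf invariant $H\colon\pi_n(S^3)\to\pi_n(S^5)$ followed by the stabilization $E^\infty$.

\begin{prop}\label{prop:detect}
If $\beta\in N_n$, then $E^\infty H(\beta)\in\nu\cdot\Tors\pi^s_{n-8}$.
\end{prop}
\begin{proof}
The bottom cell of $\Sigma\RP^4_2$ gives a cofibre sequence
$$
S^3\longrightarrow\Sigma\RP^4_2\longrightarrow P^5(2)\longrightarrow S^4.
$$
A null homotopy of $\beta$ in $\Sigma\RP^4_2$ shows that $E\beta$ factors through the last map. Since $[P^5(2),S^4]=\Z/2$ is generated by $\eta_4p$, there is a class $\xi\in\pi_{n+1}(\Sigma^2Z)$ with
$$
E\beta=\Sigma^2(\eta_2p)\circ\xi.
$$

For a connected complex $A$, let $D(A)=S^1_+\wedge_{\Z/2}(A\wedge A)$. This is the second summand in the stable splitting of $\Omega^2\Sigma^2A$. The associated James--Hopf map gives a homomorphism
$$
j_2\colon\pi_{n+1}(\Sigma^2A)\longrightarrow\pi^s_{n-1}(D(A)),
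$$
natural in $A$. On $E\pi_n(\Sigma A)$ it is the stabilized classical James--Hopf invariant followed by $A\wedge A\to D(A)$~\cite{CMT,Kuhn}. Stably $D(S^2)\simeq S^4\vee S^5$, and $D(S^3)=S^6\cup_2e^7$. Let $\varrho\colon D(S^2)\to S^4$ be a stable retraction. Then
\begin{equation}\label{eq:j2}
E^\infty H(\beta)=\pm\varrho\circ D(\eta_2)\circ D(p)\circ j_2(\xi).
\end{equation}

The complex $D(Z)$ has cells in dimensions $4$ to $7$, with a single $7$-cell. Let $D'$ be its $6$-skeleton. We claim that $\varrho\circ D(\eta_2)\circ D(p)$ is stably null on $D'$. The map $D(p)$ restricts to a map $b\colon D'\to S^6$, and $\varrho\circ D(\eta_2)$ restricts on $S^6$ to a multiple of $\eta^2$. So it suffices to prove that $\eta^2\circ b=0$.

Let $u\in H_2(Z;\Z/2)$ and $v\in H_3(Z;\Z/2)$ be the generators, so that $Sq^1_*v=u$. By~\cite{Cohen}, $H_*(D(Z);\Z/2)$ has the basis $u^2$ in degree $4$, and the basis $v^2$, $\lambda_1(u,v)$ in degree $6$, where $\lambda_1$ is the Browder bracket. It is non-zero in degree $7$, so $D'$ has the same homology in degree $6$. The Cartan formulas give
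$$
Sq^2_*v^2=u^2,\qquad Sq^2_*\lambda_1(u,v)=0.
$$
By naturality, $b_*(v^2)\neq0$ and $b_*\lambda_1(u,v)=0$. Hence $b^*$ of the fundamental class is $Sq^2$ of the generator of $H^4(D';\Z/2)$. In the Atiyah--Hirzebruch spectral sequence for the stable cohomotopy of $D'$, the differential
$$
d_2\colon H^4(D';\pi_1^s)\longrightarrow H^6(D';\pi_2^s)
$$
is $Sq^2$. So the class representing $\eta^2\circ b$ is a boundary. As $D'$ has dimension $6$, the claim follows.

Therefore $\varrho\circ D(\eta_2)\circ D(p)$ is the pinch map $D(Z)\to S^7$ followed by a multiple of $\nu$. Since $\xi$ has finite order, the assertion follows from~\eqref{eq:j2}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:spheres} and~\ref{thm:nonzero}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}]
Let $f\in\calK_n$. Then $jf=0$ by Lemma~\ref{lem:group}, so~(3) follows from Proposition~\ref{prop:upper}. By Theorem~\ref{thm:precise} and Proposition~\ref{prop:criterion}, $f\in\omega_*(K_n)$. Conversely, $\omega_*(K_n)\subseteq\calK_n$ by Proposition~\ref{prop:criterion} and $\pi_3(BG)=0$. The same proposition shows that $\Ker\omega_*\subseteq K_n$. Now~(2) follows from Lemmas~\ref{lem:N} and~\ref{lem:two}.

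For~(1), identify $\pi_n(BG)=\pi_{n-1}(G)$ with $\pi_{n-1}(S^3)$ by the double covering. By Theorem~\ref{thm:main}, the image of $\calC_n$ in this group is $\tau_*\pi_{n-1}(T)$. The composite $S^3\to G\to S^3$ has degree $2$, so this image is $\{\alpha\mid2\alpha=0\}$. Consider the homomorphism
$$
\pi_{n-1}(T)\longrightarrow\calC_n,\qquad t\longmapsto s\circ\Sigma t.
$$
The kernel of $\tau_*$ comes from $\pi_{n-1}(J(S^2))=\pi_n(S^3)$. On that group our homomorphism is $\beta\mapsto\Sigma q\circ\beta=\omega\circ2\beta$, which is zero by Lemma~\ref{lem:two}. It therefore induces a section of $\calC_n\to\{\alpha\mid2\alpha=0\}$.
\end{proof}

\noindent{\bf Note.} The last step shows that the classes coming from $T$, or from its cover $S^3\{2\}$, form exactly the first summand. In particular, no non-zero element of $\calK_n$ arises in this way.

\begin{proof}[Proof of Corollary~\ref{cor:spaces}]
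By the results of Wu quoted at the beginning of the introduction, it remains to show that distinct elements $f,g\in\calC_n$ have inequivalent mapping cones. An equivalence between the cones restricts to a self-equivalence $h$ of $Z$ with $hf=\pm g$. By~(c), $h=\pm1$ in $[Z,Z]$. Since $f$ is a co-$H$-map, $hf=\pm f$. By Theorem~\ref{thm:spheres}, $2\calC_n=0$, and so $f=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonzero}]
Let $x\in\pi_{n-1}(S^5)$ with $2x=0$. By Lemma~\ref{lem:lower}, $\nu'\circ Ex\in K_n$, and $H(\nu'\circ Ex)=\eta_5\circ Ex$. By Proposition~\ref{prop:detect}, it suffices to find $x$ such that, stably,
\begin{equation}\label{eq:want}
\eta x\notin\nu\cdot\Tors\pi^s_{n-8}.
\end{equation}
For $n=7$ and $n=8$ the right-hand side is zero, and we take $x=\eta_5$ and $x=\eta_5^2$.

Now let $n\in\{8k+6,8k+7,8k+8\}$ with $k\geq1$, and let $L$ be the $K(1)$-local sphere at the prime $2$. We use the following facts~\cite{Adams,Bousfield,Ravenel}.
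\begin{enumerate}
\item[(i)] $\pi_{8k-2}(L)=0$ and $\pi_{8k}(L)=\eta\cdot\pi_{8k-1}(L)$.
\item[(ii)] $\pi_{8k+2}(L)=\Z/2$ is detected in $KO$, and multiplication by $\eta$ is injective on it.
\item[(iii)] $\pi_9(L)=\Z/2\oplus\Z/2$, and the images of $\eta\varepsilon=\eta^2\sigma+\nu^3$ in $\pi_9(L)$ and of $\eta\mu$ in $\pi_{10}(L)$ are non-zero.
\end{enumerate}
Since $\nu\eta=0$ and $\nu$ acts trivially on $\pi_*(KO)$, facts~(i) and~(ii) give $\nu\cdot\pi_{n-8}(L)=0$. So~\eqref{eq:want} holds whenever $\eta x$ is non-zero in $\pi_*(L)$.

Let $y\in\pi_m(S^5)$ be $\varepsilon_5$ (with $m=13$) or $\mu_5$ (with $m=14$). Each has order $2$~\cite{Toda}, so $y$ extends to $\bar y\colon P^{m+1}(2)\to S^5$. Adams' $K$-theory equivalence $A\colon P^{r+8}(2)\to P^r(2)$ exists for $r\geq12$, by~\cite{Adams} and Freudenthal's theorem. Put
$$
y_k=\bar y\circ A^{k-1}\circ i\in\pi_{m+8k-8}(S^5).
$$
Then $2y_k=0$ because $2i=0$.

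By~(ii) and~(iii), $\eta y$ is not divisible by $2$ in $\pi_*(L)$. Hence $2\bar y=y\eta p$ is non-zero in the $L$-cohomology of the Moore space. As $A$ induces an isomorphism in $L$-cohomology, $2\bar yA^{k-1}=y_k\eta p$ is non-zero there too. Thus $\eta y_k\neq0$ in $\pi_*(L)$. Taking $x=y_k$ settles $n=8k+6$ and $n=8k+7$. For $y=\mu_5$, fact~(ii) also gives $\eta^2y_k\neq0$, so $x=y_k\circ\eta$ settles $n=8k+8$.
\end{proof}

\section{Examples}\label{sec:examples}
We count the co-$H$-spaces $P^3(2)\cup e^{n+1}$ for $4\leq n\leq13$. The cases $n=4$ and $n=5$ are in~\cite[Section 6]{Wu}.

\begin{thm}\label{thm:table}
The dimensions over $\Z/2$ of $\calK_n$ and $\calC_n$, and the number of homotopy types of non-suspension co-$H$-spaces $P^3(2)\cup e^{n+1}$, are as follows.
$$
\begin{array}{c|cccccccccc}
n&4&5&6&7&8&9&10&11&12&13\\ \hline
\dim\calK_n&0&0&0&1&1&0&0&0&0&0\\
\dim\calC_n&0&1&1&2&2&1&0&0&1&2\\
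\text{number}&0&1&1&3&3&1&0&0&1&3
\end{array}
$$
\end{thm}
\begin{proof}
By Theorem~\ref{thm:spheres}, Corollary~\ref{cor:spaces} and Toda's tables, only the first row needs proof. We work $2$-locally.

For $n=4,5,11$ we have $\pi_{n+1}(S^7)=0$, and for $n=9,10$ we have $\pi_n(S^3)=0$. For $n=6$, the class $c\nu'$ is essential~\cite[Note after Lemma 4.2]{Wu}, so $K_6=2\pi_6(S^3)\subseteq N_6$. For $n=7,8$ we have $\pi_n(S^3)=\Z/2$, and Theorem~\ref{thm:nonzero} applies.

For $n=12$, the group $\pi_{13}(S^7)=\Z/2$ is generated by $\nu_7^2$. We have $\Delta(\nu_7^2)=\nu'\circ\nu_6\circ\nu_9=0$, because $\pi_9(S^3)=0$.

For $n=13$, the groups $\pi_{13}(Sp(2))$ and $\pi_{13}(S^3)$ both have order $8$~\cite{MT}. By the previous case, $\pi_{13}(Sp(2))\to\pi_{13}(S^7)$ is onto. So $\Delta(\pi_{14}(S^7))$ has order $2$. The elements of order $2$ in
$$
\pi_{13}(S^3)=\Z/4\{\varepsilon'\}\oplus\Z/2\{\eta_3\circ\mu_4\}
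$$
are generated by $2\varepsilon'$ and $\eta_3\circ\mu_4$. The first is killed by $\omega_*$ by Lemma~\ref{lem:two}. For the second, $\omega\eta_3\mu_4=\delta\circ2\mu_4=0$. Hence $\calK_{13}=0$ by Theorem~\ref{thm:spheres}(3).
\end{proof}

For instance, the three non-suspension co-$H$-spaces $P^3(2)\cup e^8$ have the attaching maps $f$, $\omega\nu'\eta_6$ and $f+\omega\nu'\eta_6$, where $f$ is the class which $S^3\{2\}$ associates with $2\nu'\in\pi_6(S^3)$. The last two do not come from $S^3\{2\}$.

\end{document}
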